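\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\sVW}{\mathit{s}\mathcal{VW}}
\newcommand{\sBr}{\mathit{s}\mathcal{B}\mathit{r}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sft}{\mathsf{t}}
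\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfu}{\mathsf{u}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}

\begin{document}

\title[Monoidal quotients of the affine VW supercategory]{A basis theorem for all monoidal quotients of the affine VW supercategory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the basis theorem for the affine VW supercategory $\sVW$ to all of its monoidal quotients. The nonzero proper tensor ideals of $\sVW$ form a chain $I_0\supset I_1\supset\cdots$. The ideal $I_n$ is the kernel of the action on representations of the periplectic Lie superalgebra $\fp(n)$, and it is generated by the single polynomial $\prod_{1\le i<j\le n+1}((y_i-y_j)^2-1)$. We construct one explicit basis of each morphism space, indexed by standard skew tableaux, which contains a basis of every $I_n$ and respects the filtration by the number of dots. As applications we find the exact range in which the $\fp(n)$-action is faithful, and the centres of the endomorphism algebras of the quotients.
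\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Bases and relations in Schur--Weyl duality}
Permutations form a basis of $\C[S_a]$, but they become linearly dependent as operators on $(\C^n)^{\otimes a}$ when $a>n$. Three classical facts describe what happens. Every relation follows from the vanishing of the antisymmetrizer on $n+1$ letters. There is a basis of $\C[S_a]$ indexed by pairs of standard tableaux. Finally, for each $n$ the relations are spanned by the basis vectors whose tableaux have more than $n$ rows. One basis thus serves all $n$ at once.

We prove statements of this kind for the higher Schur--Weyl duality of the periplectic Lie superalgebra $\fp(n)$.

\subsection*{Quotients of the affine VW supercategory}
Let $V$ be the vector representation of $\fp(n)$ and $M$ any representation. Balagovi\'c et al.\ \cite{VW} introduced a monoidal supercategory $\sVW$ of dotted Brauer diagrams which acts on the modules $M\otimes V^{\otimes a}$. Their main theorem says that the normal dotted diagrams are a basis of its morphism spaces. To prove it, they show that the diagrams with $d$ strings and at most $k$ dots act independently for a suitable $M$ when $n\ge d+k$.

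For fixed $n$, the morphisms acting by zero for all $M$ form a nonzero tensor ideal $I_n$, and the category which acts faithfully is $\sVW/I_n$. Theorem~\ref{thm:ideals} shows that the $I_n$ are the only nonzero proper tensor ideals, and that $\sVW/I_n$ is obtained from $\sVW$ by imposing one relation,
\[
\prod_{1\le i<j\le n+1}\bigl((y_i-y_j)^2-1\bigr)=0 .
\]
Our main result, Theorem~\ref{thm:basis}, gives a basis of every morphism space of $\sVW/I_n$ and of $I_n$, with no restriction on $n$, $d$ or $k$. The basis vectors are explicit integral combinations of diagrams. A basis adapted to the ideals cannot consist of single diagrams, see Remark~\ref{rem:limits}.

The main tool is an operator $\partial$ which trades a dot for two new endpoints and preserves every tensor ideal. It satisfies an Euler identity, which reduces questions about dotted diagrams to questions about representations of symmetric groups.

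\subsection*{Links to earlier work}
Besides \cite{VW}, the basis theorem for the endomorphism algebras of $\sVW$ was proved by Chen and Peng \cite{CP}. Barbier and Schelstraete \cite{BS} recently reproved the theorem of \cite{VW} by rewriting methods and established a quantum analogue. These results concern the zero ideal. To our knowledge, neither the tensor ideals of $\sVW$ nor bases of the quotients $\sVW/I_n$ have appeared in the literature. (Cyclotomic quotients are taken by one-sided tensor ideals, and are not the subject of this paper.)

The closest work on ideals concerns the undotted Brauer supercategory $\sBr$. Its thick ideals of objects were classified by Coulembier and Ehrig \cite{CE}. Coulembier \cite{Co} then classified its tensor ideals and obtained the second fundamental theorem for the periplectic supergroup. Proposition~\ref{prop:finite} is a form of his classification; we include a short proof because we need it in terms of Specht modules. A different tableau basis in the undotted setting is due to Nehme \cite{Ne}.

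Several of our ideas have classical models. Closing strands with dots imitates the way Procesi \cite{Pr} and Razmyslov \cite{Ra} derive matrix identities from the antisymmetrizer. The action of the symmetric group on cap diagrams was used for orthosymplectic supergroups in \cite{LZ,Zh}, and the link between $\Lambda(S^2W)$ and the periplectic supergroup appears in \cite{NSS}. Lemma~\ref{lem:restrict} adapts the injectivity part of Chevalley's restriction theorem. The polynomial displayed above was found in \cite{VW}, as a central element.

\subsection*{The plan of the paper}
Section~\ref{sec:def} contains the definitions and statements. In Section~\ref{sec:span} we prove the Euler identity and deduce spanning sets for tensor ideals. Section~\ref{sec:finite} treats undotted diagrams and their action on tensor powers of $V$. In Section~\ref{sec:indep} we prove linear independence, and with it Theorem~\ref{thm:basis}. In Section~\ref{sec:centre} we compute the centres of the quotient algebras and use them to find the generator of $I_n$.

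\section{Definitions and main results}\label{sec:def}

This section recalls what we need from \cite{VW}, defines the basis, and states the theorems. The ground field is $\C$.

\subsection{The supercategories $\sBr$ and $\sVW$}
In a monoidal supercategory one has $(f\otimes g)(f'\otimes g')=(-1)^{\bar g\bar f'}ff'\otimes gg'$. The strict monoidal supercategory $\sVW$ has objects $a\in\NN_0$, with tensor product given by addition. It is generated by an even crossing $s:2\to2$, an even dot $y:1\to1$, an odd cap $b:2\to0$ and an odd cup $b^*:0\to2$. We put $e=b^*b$ and write $1_a$ for the identity of $a$. A subscript $i$ on $s,y,b,b^*,e$ means that there are $i-1$ vertical strands on its left. The relations are
\begin{enumerate}[(R1)]
\item $s^2=1_2$ and $s_1s_2s_1=s_2s_1s_2$;
\item $b_1b_2^*=-1_1$ and $b_2b_1^*=1_1$;
\item $s_2b_1^*=s_1b_2^*$ and $sb^*=-b^*$;
\item $y_2=sy_1s+s+e$ and $by_2=by_1+b$.
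\end{enumerate}
It is shown in \cite{VW} that they imply
\begin{equation}\label{eq:more}
b_1s_2=b_2s_1,\qquad bs=b,\qquad bb^*=0,\qquad y_2b^*=y_1b^*-b^*.
\end{equation}
Omitting $y$ and (R4) gives $\sBr$.

We write $\Hom$ for morphisms in $\sVW$, and $\sVW_a=\Hom(a,a)$. The space $\Hom(a,a')$ is zero if $a+a'$ is odd, and otherwise is homogeneous of parity $(a-a')/2$. Let $\Hom(a,a')^{\le k}$ be the span of the diagrams with at most $k$ dots, and let $\gr^k$ denote the $k$-th graded piece. Subspaces and quotients carry the induced filtrations. By (R4) and \eqref{eq:more}, dots slide freely along strings modulo diagrams with fewer dots. We write $\equiv$ for equality modulo such diagrams.

For each perfect matching of the $a+a'$ endpoints fix a loopless undotted diagram realizing it, called \emph{normal}; it is unique up to sign. A \emph{normal dotted diagram} is obtained from it by adding dots at the left ends of cups and caps and at the bottom of through strings. The main theorem of \cite{VW} is the following.
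\begin{enumerate}
\item[(F1)] The normal dotted diagrams with at most $k$ dots are a basis of $\Hom(a,a')^{\le k}$, and $\Hom(a,a')^{\le0}=\Hom_{\sBr}(a,a')$.
\end{enumerate}
Put
\[
D_a=\prod_{1\le i<j\le a}\bigl((y_i-y_j)^2-1\bigr)\in\sVW_a ,
\]
so that $D_1=1_1$. We also use the description of the centre in \cite{VW}.
\begin{enumerate}
\item[(F2)] For $a\ge2$ the centre of $\sVW_a$ is $\C\oplus D_a\C[y_1,\dots,y_a]^{S_a}$, and $D_ae_1=0$.
\end{enumerate}

\subsection{The action on representations of $\fp(n)$}
Let $V=\C^{n|n}$ have even basis vectors $v_1,\dots,v_n$ and odd basis vectors $v_{1'},\dots,v_{n'}$. Let $\beta$ be the odd form whose nonzero values on basis vectors are $\beta(v_i,v_{i'})=\beta(v_{i'},v_i)=1$. In terms of matrix units put
\[
A^\pm_{ij}=E_{ij}\pm E_{j'i'},\qquad B^\pm_{ij}=E_{ij'}\pm E_{ji'},\qquad C^\pm_{ij}=E_{i'j}\pm E_{j'i}.
\]
The Lie superalgebra $\fp(n)$ preserving $\beta$ is spanned by the $A^-_{ij}$, $B^+_{ij}$ and $C^-_{ij}$. Set
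\[
\Omega=\sum_{i,j}A^-_{ij}\otimes A^+_{ji}-\frac12\sum_iB^+_{ii}\otimes C^+_{ii}-\sum_{i<j}B^+_{ij}\otimes C^+_{ji}+\sum_{i<j}C^-_{ij}\otimes B^-_{ji}.
\]
The last fact we take from \cite{VW} is the existence of the action.
\begin{enumerate}
\item[(F3)] For each $\fp(n)$-module $M$ there is a superfunctor $\Psi^M_n$ from $\sVW$ to $\fp(n)$-modules with $a\mapsto M\otimes V^{\otimes a}$. Crossings act by the superswap, caps by $\beta$, cups by inserting $\sum_i(v_i\otimes v_{i'}-v_{i'}\otimes v_i)$, and $y_p$ by $\sum_{0\le j<p}\Omega_{jp}$, where $M$ is the $0$-th factor.
\end{enumerate}
We allow $n=0$, where $V=0$.

\subsection{Tensor ideals}
A \emph{tensor ideal} $I$ is a family of subspaces $I(a,a')\subseteq\Hom(a,a')$ closed under composing and tensoring with arbitrary morphisms on either side. The \emph{monoidal quotients} of $\sVW$ are the quotients by tensor ideals. A check on generators gives
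\begin{equation}\label{eq:Psi}
\Psi^M_n(f\otimes1_1)=\Psi_n^M(f)\otimes 1_V,\qquad \Psi^M_n(1_1\otimes f)=\Psi_n^{M\otimes V}(f).
\end{equation}
Hence $I_n=\bigcap_M\ker\Psi_n^M$ is a tensor ideal. We put $I_\infty=0$.

\begin{theorem}\label{thm:ideals}
\begin{enumerate}[(a)]
\item The tensor ideals of $\sVW$ are exactly
\[
\sVW\supsetneq I_0\supsetneq I_1\supsetneq I_2\supsetneq\cdots\qquad\text{and}\qquad I_\infty=0 .
\]
\item For $n\in\NN_0$, the tensor ideal $I_n$ is generated by $D_{n+1}$.
\end{enumerate}
\end{theorem}

In particular, a monoidal superfunctor out of $\sVW$ is faithful if and only if it kills none of the $D_a$.

\subsection{The tableau basis}\label{sec:basisdef}
For $a'\ge1$, the map
\[
\Hom(a,a')\to\Hom(a+1,a'-1),\qquad f\mapsto b_{a'}(f\otimes1_1),
\]
is bijective by (R2), with inverse $g\mapsto\pm(g\otimes1_1)b^*_{a+1}$. Both maps preserve the filtration and every tensor ideal. By iterating, we identify $\Hom(a,a')$ with $\Hom(2d,0)$ when $a+a'=2d$. We call this \emph{bending}.

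Let $\mu=(\mu_1>\dots>\mu_r>0)$ be a strict partition, of length $\ell(\mu)=r\ge0$. Its shifted diagram is
\[
\sh(\mu)=\{(i,j)\mid 1\le i\le r,\ i\le j<i+\mu_i\}.
\]
Define two mutually transposed partitions of $2|\mu|$, in Frobenius notation, by
\[
\mu^+=(\mu_1,\dots,\mu_r\mid\mu_1-1,\dots,\mu_r-1),\qquad
\mu^-=(\mu_1-1,\dots,\mu_r-1\mid\mu_1,\dots,\mu_r).
\]
Their boxes, written as (row, column), fall into pairs indexed by $(i,j)\in\sh(\mu)$:
\begin{equation}\label{eq:pairs}
\{(i,j+1),(j,i)\}\ \text{ in }\mu^+,\qquad \{(i,j),(j+1,i)\}\ \text{ in }\mu^-.
\end{equation}

For a tableau $\sfs$ of shape $\mu^+$, let $\cap_\sfs\in\Hom(2|\mu|,0)$ be the normal diagram whose caps join the entries of paired boxes. For a tableau $\sfu$ of shape $\nu^-$, define $\cup_\sfu\in\Hom(0,2|\nu|)$ in the same way. If $g$ is a normal diagram consisting of cups, $\dot g$ denotes $g$ with one dot on the left end of each cup. For any tableau $\sfs$, let $R_\sfs$ be the sum of the permutations preserving its rows.

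Let $T_d$ be the set of triples $(\mu,\nu,\sft)$ in which
\begin{itemize}
\item $\mu$ and $\nu$ are strict partitions with $|\mu|=|\nu|+d$ and $\nu^-\subseteq\mu^+$;
\item $\sft$ is a standard tableau of shape $\mu^+/\nu^-$ with entries $2|\nu|+1,\dots,2|\mu|$.
\end{itemize}
We denote such a triple simply by $\sft$. Its \emph{degree} is $|\nu|$ and its \emph{rank} is $\ell(\mu)$. Let $\sfu$ be the tableau obtained by filling $\nu^-$ with $1,\dots,2|\nu|$ row by row, and let $\sfs=\sfu\sqcup\sft$, a standard tableau of shape $\mu^+$. Define
\begin{equation}\label{eq:x}
x_\sft=\cap_\sfs\circ R_\sfs\circ(\dot\cup_\sfu\otimes1_{2d})\ \in\ \Hom(2d,0)^{\le|\nu|}.
\end{equation}
By bending we also regard $x_\sft$ as an element of $\Hom(a,a')$.

\begin{theorem}[Basis Theorem]\label{thm:basis}
Let $n\in\NN_0\cup\{\infty\}$, $k\in\NN_0$ and $a+a'=2d$. Consider the $x_\sft$ with $\sft\in T_d$ of degree at most $k$.
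\begin{enumerate}[(a)]
\item Those of rank at most $n$ give a basis of $\Hom_{\sVW/I_n}(a,a')^{\le k}$.
\item Those of rank greater than $n$ form a basis of $I_n(a,a')^{\le k}$.
\end{enumerate}
The same statements therefore hold with no bound on the degree.
\end{theorem}

\begin{example}
Take $d=2$ and degree $1$, so that $\nu^-=(1,1)$. For $\mu=(3)$ there are four tableaux of shape $(4,1,1)/(1,1)$. For $\mu=(2,1)$ there are two of shape $(3,3)/(1,1)$. Together they account for the six normal diagrams with one dot. The last two give a basis of the relations of degree at most one on two strands for $\fp(1)$.
\end{example}

\begin{corollary}\label{cor:sharp}
Let $a+a'=2d$, let $M$ be a nonzero $\fp(n)$-module, and put $M_k=\bigoplus_{j=0}^kM\otimes V^{\otimes j}$. The kernel of $\Psi_n^{M_k}$ on $\Hom(a,a')^{\le k}$ is $I_n(a,a')^{\le k}$. It is zero if and only if
\[
d\le n\qquad\text{or}\qquad d+k<\binom{n+2}{2}.
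\]
Outside this range no $\fp(n)$-module gives a faithful action of $\Hom(a,a')^{\le k}$.
\end{corollary}

Thus $I_n(a,a)=0$ for $a\le n$, where (F2) describes the centre. The remaining cases are settled by our last theorem.

\begin{theorem}\label{thm:centre}
If $a>n\ge1$, the centre of $\sVW_a/I_n(a,a)$ is $\C$.
\end{theorem}

\section{Spanning sets for tensor ideals}\label{sec:span}

The goal of this section is Proposition~\ref{prop:span}, which recovers a tensor ideal of $\sVW$, together with its filtration, from its undotted part.

\subsection{Partial traces and moving a strand}
For $g\in\Hom(a+1,a'+1)$ put $\Tr(g)=b_{a'+1}(g\otimes1_1)b^*_{a+1}$. If $f'$ is even, the sign rule gives
\begin{equation}\label{eq:Trlin}
\Tr\bigl((f\otimes1_1)\,g\,(f'\otimes1_1)\bigr)=(-1)^{\bar f}f\,\Tr(g)\,f'.
\end{equation}
By (R2), (R3) and \eqref{eq:more}, on $\sVW_{m+1}$ we have
\begin{equation}\label{eq:Trval}
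\begin{gathered}
\Tr(1_{m+1})=0,\qquad \Tr(s_m)=b_{m+1}s_{m+1}b_m^*=1_m,\\
\Tr(e_m)=(b_{m+1}b_m^*)(b_mb_{m+1}^*)=-1_m .
\end{gathered}
\end{equation}

Let $w_a=s_a\cdots s_1\in S_{a+1}$. For $f\in\Hom(a,a')$ put
\[
\alpha(f)=w_{a'}(1_1\otimes f)w_a^{-1}.
\]
The map $\alpha$ respects composition and preserves every tensor ideal. By (R1), (R3) and \eqref{eq:more}, a strand slides past crossings, cups and caps. Therefore
\begin{equation}\label{eq:nat}
\alpha(g)=g\otimes1_1\qquad\text{for all undotted }g .
\end{equation}

\begin{lemma}\label{lem:t}
For $y_i\in\sVW_m$ we have $\alpha(y_i)=y_i+t_i$, where $t_i\in\sVW_{m+1}$ is undotted and $\Tr(t_iy_{m+1})\equiv2y_i$.
\end{lemma}

\begin{proof}
Put $q_i=s_i-e_i$. As $ses=-e$, relation (R4) gives $s_iy_{i+1}s_i=y_i+q_i$. Hence
\[
\alpha(y_i)=w_my_{i+1}w_m^{-1}=y_i+t_i,\qquad t_i=s_m\cdots s_{i+1}\,q_i\,s_{i+1}\cdots s_m .
\]
Equation \eqref{eq:nat} for $g=s-e$ gives $s_{j+1}q_js_{j+1}=s_jq_{j+1}s_j$. Using this repeatedly, we get $t_i=uq_mu^{-1}$ with $u=s_i\cdots s_{m-1}\in S_m$. Now $q_my_{m+1}\equiv y_ms_m-e_my_m$, so $\Tr(q_my_{m+1})\equiv2y_m$ by \eqref{eq:Trlin} and \eqref{eq:Trval}. Since $u$ commutes with $y_{m+1}$, we conclude that $\Tr(t_iy_{m+1})\equiv2uy_mu^{-1}\equiv2y_i$.
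\end{proof}

\subsection{The Euler identity}
Let $c=y_1b^*$ be the dotted cup. Define
\begin{align*}
\partial&:\Hom(m,0)\to\Hom(m+2,0),&\partial f&=b\circ\bigl((\alpha(f)-f\otimes1_1)\otimes1_1\bigr),\\
K&:\Hom(m+2,0)\to\Hom(m,0),&Kg&=g\circ(1_m\otimes c).
\end{align*}
Both maps preserve every tensor ideal, and $K$ raises the filtration degree by at most one.

\begin{lemma}[Euler identity]\label{lem:euler}
If $f\in\Hom(2d,0)^{\le k}$, then $\partial f$ has degree at most $k-1$, and
\[
K\partial f-(-1)^d\,2k\,f\ \in\ \Hom(2d,0)^{\le k-1}.
\]
\end{lemma}

\begin{proof}
Put $m=2d$. By linearity and induction on $k$ we may assume that $f=h\,y_{i_1}\cdots y_{i_k}$ with $h$ undotted. The parity of $h$ is that of $d$. By \eqref{eq:nat} and Lemma~\ref{lem:t},
\[
\alpha(f)-f\otimes1_1=(h\otimes1_1)\bigl((y_{i_1}+t_{i_1})\cdots(y_{i_k}+t_{i_k})-y_{i_1}\cdots y_{i_k}\bigr).
\]
This has degree at most $k-1$. Modulo degree at most $k-2$ it equals
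\begin{equation}\label{eq:leibniz}
(h\otimes1_1)\sum_{r=1}^ky_{i_1}\cdots y_{i_{r-1}}\,t_{i_r}\,y_{i_{r+1}}\cdots y_{i_k}.
\end{equation}
By definition $K\partial f=\Tr\bigl((\alpha(f)-f\otimes1_1)y_{m+1}\bigr)$. The $y_i$ commute with each other, so \eqref{eq:Trlin} and Lemma~\ref{lem:t} give
\[
K\partial f\equiv(-1)^dh\sum_{r=1}^ky_{i_1}\cdots y_{i_{r-1}}\Tr(t_{i_r}y_{m+1})\,y_{i_{r+1}}\cdots y_{i_k}\equiv(-1)^d\,2k\,f.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:span}
Let $I$ be a tensor ideal of $\sVW$ and let $J=I\cap\sBr$. Then $\gr^kI(2d,0)$ consists of the classes of the elements
\[
h\circ(c^{\otimes k}\otimes1_{2d}),\qquad h\in J(2k+2d,0).
\]
In particular, $I$ is generated by $J$.
\end{proposition}

\begin{proof}
These elements lie in $I(2d,0)^{\le k}$. Conversely, let $f\in I(2d,0)^{\le k}$. Then $\partial^kf$ is undotted and lies in $I$, hence in $J$. Applying Lemma~\ref{lem:euler} $k$ times gives
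\[
2^kk!\,f\equiv\pm K^k\partial^kf=\pm\,\partial^kf\circ(1_{2d}\otimes c^{\otimes k}).
\]
By \eqref{eq:nat} and sliding of dots, $1_{2d}\otimes c^{\otimes k}\equiv w\,(c^{\otimes k}\otimes1_{2d})$ for a permutation $w$. As $(\partial^kf)w\in J$, the first claim follows. The second follows by induction on $k$ and bending.
\end{proof}

\begin{remark}
The operator $\partial$ also reduces the linear independence in (F1) to the undotted case. By \eqref{eq:leibniz}, the leading term of $\partial f$ is a signed sum over all ways to cut $f$ at a dot and attach the two loose ends to the two new endpoints. So if $f$ is normal with $k$ dots, $\partial^kf$ is a signed sum of $2^kk!$ different undotted diagrams. Each of them determines $f$, by rejoining the cuts.
\end{remark}

\section{The Brauer supercategory and tensor powers of $V$}\label{sec:finite}

Here we decompose the spaces of undotted cap and cup diagrams under the symmetric group. We then identify the tensor ideals of $\sBr$ and deduce Theorem~\ref{thm:ideals}(a). We write $S^\lambda$ for the Specht module and $z_\lambda$ for its central idempotent.

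\subsection{Cap diagrams and cup diagrams}
The space $H_N=\Hom_{\sBr}(2N,0)$ is a right $S_{2N}$-module, and $H_N^-=\Hom_{\sBr}(0,2N)$ is a left $S_{2N}$-module. Caps and cups are odd, $bs=b$ and $sb^*=-b^*$. Together with \eqref{eq:nat} this gives the following rule.
\begin{enumerate}
\item[(S)] Suppose that $w\in S_{2N}$ preserves a perfect matching and induces the permutation $\tilde w$ of its $N$ pairs. Then $w$ multiplies the corresponding cap diagram by $\sgn(\tilde w)$, and the corresponding cup diagram by $\sgn(w)\sgn(\tilde w)$.
\end{enumerate}
By (F1), $H_N$ and $H_N^-$ are induced from these two characters of $S_2\wr S_N$. So if $W$ is a vector space with basis $\omega_1,\omega_2,\dots$, of finite dimension at least $2N$, then
\[
H_N\otimes_{S_{2N}}W^{\otimes2N}=\Lambda^N(S^2W),\qquad W^{\otimes2N}\otimes_{S_{2N}}H_N^-=\Lambda^N(\Lambda^2W).
\]
Littlewood's decomposition of these two plethysms \cite[I.5, Ex.~9, and I.8, Ex.~6]{Mac} says that
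\begin{equation}\label{eq:pleth}
H_N=\bigoplus_\mu H[\mu],\qquad H_N^-=\bigoplus_\mu H^-[\mu],
\end{equation}
where $\mu$ runs over the strict partitions of $N$, $H[\mu]\cong S^{\mu^+}$ and $H^-[\mu]\cong S^{\mu^-}$.

\begin{lemma}\label{lem:hw}
If $\sfs$ has shape $\mu^+$, then $h_\sfs=\cap_\sfs R_\sfs$ is a nonzero element of $H[\mu]$. If $\sfu$ has shape $\nu^-$, then $R_\sfu\cup_\sfu$ is a nonzero element of $H^-[\nu]$.
\end{lemma}

\begin{proof}
Let $N=|\mu|$. Let $\omega_\sfs\in W^{\otimes2N}$ be the pure tensor with $\omega_i$ in the positions listed in row $i$ of $\sfs$. The map $h\mapsto h\otimes\omega_\sfs$ identifies the vectors of $H_N$ fixed by the row group of $\sfs$ with the $\mu^+$-weight space of $\Lambda^N(S^2W)$. It respects isotypic components. By \eqref{eq:pairs} it sends $h_\sfs$ to a nonzero multiple of
\[
\gamma_\mu=\bigwedge_{(i,j)\in\sh(\mu)}\omega_i\omega_j\ \neq\ 0 .
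\]
The set $\sh(\mu)$ is downward closed in $\{(i,j)\mid 1\le i\le j\}$. So a raising operator $\omega_{p+1}\mapsto\omega_p$ sends each factor of $\gamma_\mu$ to zero or to a multiple of another factor. Thus $\gamma_\mu$ is a highest weight vector of weight $\mu^+$, and $h_\sfs\in H[\mu]$.

The second statement follows in the same way from the highest weight vector $\bigwedge_{(i,j)\in\sh(\nu)}(\omega_i\wedge\omega_{j+1})$ of $\Lambda^{|\nu|}(\Lambda^2W)$.
\end{proof}

\subsection{The tensor ideals of $\sBr$}
Put $J_n=I_n\cap\sBr$. Undotted diagrams act as the identity on the factor $M$, so $J_n$ is the kernel of the action of $\sBr$ on the tensor powers of $V$. Part (b) below is due to Coulembier \cite{Co}.

\begin{proposition}\label{prop:finite}
\begin{enumerate}[(a)]
\item $J_n(2N,0)$ is the sum of the $H[\mu]$ with $|\mu|=N$ and $\ell(\mu)>n$.
\item Every nonzero proper tensor ideal of $\sBr$ is one of the $J_n$.
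\end{enumerate}
\end{proposition}

\begin{proof}
(a) By the hook theorem \cite{BR}, $S^\lambda$ occurs in $V^{\otimes|\lambda|}$ only if $\lambda_{n+1}\le n$. If $\ell(\mu)>n$, then $\mu^+$ contains the box $(n+1,n+1)$. Hence $z_{\mu^+}\in J_n$, and $H[\mu]=H_Nz_{\mu^+}\subseteq J_n$.

Now let $\ell(\mu)\le n$. Extend scalars to a Grassmann algebra on odd generators $\theta_{ij}$, and substitute for $\omega_j$ the even vector
\[
v_j+\sum_{i\le\min(j,n)}v_{i'}\theta_{ij},\qquad\text{where }v_j=0\text{ for }j>n .
\]
The symmetric group permutes even vectors without signs. For $i\le\min(j,n)$, the value $\beta(\omega_i,\omega_j)$ is a nonzero multiple of $\theta_{ij}$. So $h_\sfs$ sends $\omega_\sfs$ to a nonzero multiple of $\prod_{(i,j)\in\sh(\mu)}\theta_{ij}$, and $H[\mu]\not\subseteq J_n$. Since \eqref{eq:pleth} is multiplicity free, (a) follows.

(b) By bending and \eqref{eq:pleth}, a tensor ideal $J$ is determined by the set $\Sigma$ of those $\mu$ with $H[\mu]\subseteq J$. Let $\mu$ and $\kappa$ be strict partitions which differ only in that $\mu_i=\kappa_i+1$. Put $N=|\mu|$ and $m=2N-2$.

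\emph{If $\kappa\in\Sigma$, then $\mu\in\Sigma$.} Indeed, $\bigoplus_rJ(2r,0)\otimes_{S_{2r}}W^{\otimes2r}$ is an ideal of $\Lambda(S^2W)$, and $\gamma_\kappa$ divides $\gamma_\mu$.

\emph{If $\mu\in\Sigma$ and $\kappa_i>0$, then $\kappa\in\Sigma$.} Let $\lambda$ be the partition obtained from $\kappa^+$ by adding the box $(i,i+\mu_i)$. Its arm lengths are the parts of $\mu$. By the branching rule, $H[\mu]$ is therefore the only summand of $H_N$ whose restriction to $S_{m+1}$ contains $S^\lambda$. So for $g\in H[\kappa]$ we have $(g\otimes b)(z_\lambda\otimes1_1)\in H[\mu]\subseteq J$. Composing with $b^*_{m+1}$ gives
\[
g\Tr(z_\lambda)=g\Tr(z_{\kappa^+}z_\lambda)\in J .
\]
It remains to show that $\Tr(z_{\kappa^+}z_\lambda)$ is a nonzero multiple of $z_{\kappa^+}$.

Let $L=\sum_{j\le m}(j,m+1)$ be the Jucys--Murphy element, and let $\pr:\C[S_{m+1}]\to\C[S_m]$ delete the permutations outside $S_m$. Then $\Tr(x)=\pr(xL)$ for $x\in\C[S_{m+1}]$, because both sides are $S_m$-bimodule maps and they agree on $1$ and $s_m$ by \eqref{eq:Trval}. The element $L$ acts on $z_{\kappa^+}z_\lambda$ by the content $\mu_i\ne0$ of the added box. Moreover $\pr(z_{\kappa^+}z_\lambda)=z_{\kappa^+}\pr(z_\lambda)$ is central in $\C[S_m]$, so it is a multiple of $z_{\kappa^+}$. It is nonzero because the identity has nonzero coefficient in a nonzero idempotent. This proves the second assertion.

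If $J\ne0$, let $r$ be the least length of a member of $\Sigma$. The second assertion shows that $(r,r-1,\dots,1)\in\Sigma$. The first then shows that $\Sigma=\{\mu\mid\ell(\mu)\ge r\}$. So $J=\sBr$ if $r=0$, and $J=J_{r-1}$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideals}(a)]
By Proposition~\ref{prop:span}, a tensor ideal $I$ is generated by $I\cap\sBr$. In particular $I_n$ is generated by $J_n$. By Proposition~\ref{prop:finite}, $I\cap\sBr$ is $0$, $\sBr$ or some $J_n$, and the $J_n$ form a strictly decreasing chain of nonzero proper ideals. The claim follows.
\end{proof}

\section{Linear independence of the $x_\sft$}\label{sec:indep}

We now describe $\gr^k\Hom(2d,0)$ in terms of undotted diagrams, and locate the elements \eqref{eq:x} in it. Throughout, $S_{2k}$ permutes the first $2k$ endpoints.

\subsection{The key isomorphism}
Since dots slide freely in the associated graded spaces, $g\mapsto\dot g$ extends to an $S_{2k}$-equivariant linear map $H_k^-\to\gr^k\Hom(0,2k)$. We thus obtain a linear map
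\[
\Theta:H_{k+d}\otimes_{S_{2k}}H_k^-\longrightarrow\gr^k\Hom(2d,0),\qquad h\otimes g\mapsto h\circ(\dot g\otimes1_{2d}).
\]
The module $H_k^-$ is generated by $g_0=(b^*)^{\otimes k}$. So Proposition~\ref{prop:span} says that for every tensor ideal $I$ with undotted part $J$,
\begin{equation}\label{eq:grI}
\gr^kI(2d,0)=\Theta\bigl(J(2k+2d,0)\otimes_{S_{2k}}H_k^-\bigr).
\end{equation}

\begin{lemma}\label{lem:Theta}
The map $\Theta$ is an isomorphism.
\end{lemma}

\begin{proof}
It is surjective by \eqref{eq:grI} with $I=\sVW$, so it suffices to bound the dimension of its source. The source is spanned by the tensors $h\otimes g_0$ with $h$ a normal diagram. One $h$ from each $S_2\wr S_k$-orbit of matchings is enough. Gluing $h$ to $g_0$ produces $d$ strings and possibly some loops.

Suppose there is a loop, made of $r$ cups and $r$ caps. View it as a $2r$-gon whose edges are these cups and caps. Let $w\in S_{2k}$ act on its vertices by a reflection through the midpoint of an edge, and fix all other points. Then $w$ preserves both matchings and has sign $(-1)^r$. It preserves two of the edges and interchanges the others in $r-1$ pairs. By (S), the signs by which $w$ acts on $h$ and on $g_0$ have product $(-1)^r(-1)^{r-1}=-1$. Since $hw\otimes g_0=h\otimes wg_0$, we get $h\otimes g_0=0$.

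If there is no loop, the orbit of $h$ is determined by the resulting matching of the $2d$ free endpoints and by the number of cups on each string. These data correspond to the normal dotted diagrams with exactly $k$ dots. By (F1) their number is $\dim\gr^k\Hom(2d,0)$.
\end{proof}

By \eqref{eq:pleth}, the source of $\Theta$ is the direct sum of the spaces
\[
G_{\mu,\nu}=H[\mu]\otimes_{S_{2k}}H^-[\nu],\qquad|\mu|=k+d,\quad|\nu|=k .
\]
By the branching rule, $G_{\mu,\nu}=0$ unless $\nu^-\subseteq\mu^+$.

\subsection{A basis of each summand}
We use the following standard facts, see \cite[Chapter~3]{Mat}. In $S^\lambda$, the vectors fixed by the row group of a $\lambda$-tableau form a line. Choose a nonzero vector $h_\sfs$ on this line for each standard tableau $\sfs$. Up to scalars these vectors are Murphy's basis. They are triangular with respect to Young's seminormal basis $\{f_\sfs\}$:
\begin{equation}\label{eq:tri}
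h_\sfs\in\C^\times f_\sfs+\sum_{\sfs'\rhd\sfs}\C f_{\sfs'} .
\end{equation}
Here $\sfs'\unrhd\sfs$ means that, for every $j$, the shape occupied by $1,\dots,j$ in $\sfs'$ dominates the corresponding shape in $\sfs$. By Lemma~\ref{lem:hw}, this applies to the vectors $h_\sfs=\cap_\sfs R_\sfs$ of $H[\mu]$.

\begin{lemma}\label{lem:summand}
Let $\nu^-\subseteq\mu^+$, and let $\sfu$ be as in Section~\ref{sec:basisdef}. The tensors $h_{\sfu\sqcup\sft}\otimes\cup_\sfu$, for $\sft$ standard of shape $\mu^+/\nu^-$, form a basis of $G_{\mu,\nu}$.
\end{lemma}

\begin{proof}
The row group of $\sfu$ fixes $h_{\sfu\sqcup\sft}$. So our tensor is a nonzero multiple of $h_{\sfu\sqcup\sft}\otimes R_\sfu\cup_\sfu$, which lies in $G_{\mu,\nu}$ by Lemma~\ref{lem:hw}.

Let $\sft'$ be a standard tableau of shape $\mu^+/\lambda$, where $|\lambda|=2k$. The seminormal vectors $f_{\sfu'\sqcup\sft'}$, with $\sfu'$ standard of shape $\lambda$, span an $S_{2k}$-submodule $U_{\sft'}\cong S^\lambda$. The module $H[\mu]$ is the direct sum of all the $U_{\sft'}$. Hence $G_{\mu,\nu}$ is the direct sum of the lines $U_{\sft'}\otimes_{S_{2k}}H^-[\nu]$ for which $\lambda=\nu^-$.

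For such $\sft'$, \eqref{eq:tri} shows that the component of $h_{\sfu\sqcup\sft}$ in $U_{\sft'}$ vanishes unless $\sfu\sqcup\sft'\unrhd\sfu\sqcup\sft$. It also shows that the component $h'$ in $U_\sft$ is nonzero. This component is fixed by the row group of $\sfu$. The pairing
\[
U_\sft\times H^-[\nu]\longrightarrow U_\sft\otimes_{S_{2k}}H^-[\nu]\cong\C
\]
is invariant and perfect, so it restricts to a perfect pairing between the two lines fixed by that row group. These lines are spanned by $h'$ and $R_\sfu\cup_\sfu$. Hence $h'\otimes R_\sfu\cup_\sfu\ne0$. Our tensors are therefore given by a triangular matrix with nonzero diagonal entries.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:basis}}
By bending we may take $(a,a')=(2d,0)$. If $\sft\in T_d$ has degree $k$, the class of $x_\sft$ in $\gr^k\Hom(2d,0)$ is $\Theta(h_{\sfu\sqcup\sft}\otimes\cup_\sfu)$. By Lemmas~\ref{lem:Theta} and~\ref{lem:summand} these classes form a basis. So the $x_\sft$ of degree at most $k$ form a basis of $\Hom(2d,0)^{\le k}$. This is the case $n=\infty$.

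Let $n$ be finite. If $\sft$ has rank greater than $n$, then $h_{\sfu\sqcup\sft}\in J_n$ by Lemma~\ref{lem:hw} and Proposition~\ref{prop:finite}(a). Hence $x_\sft\in I_n$. By \eqref{eq:grI} and Proposition~\ref{prop:finite}(a),
\[
\gr^kI_n(2d,0)=\bigoplus_{\ell(\mu)>n}\ \bigoplus_\nu\ \Theta(G_{\mu,\nu}).
\]
By Lemma~\ref{lem:summand}, the classes of the $x_\sft$ of degree $k$ and rank greater than $n$ are a basis of this space. Induction on $k$ gives (b), and (a) follows by passing to the quotient.\qed

\subsection{Proof of Corollary~\ref{cor:sharp}}
Bending preserves the kernel of each $\Psi_n^{M_k}$ by \eqref{eq:Psi}. So let $f\in\Hom(2d,0)^{\le k}$ be killed by $\Psi_n^{M_k}$. We show that $f\in I_n$ by induction on $k$, for all $d$ at once. If $k=0$, then $f$ is undotted, and $f\in J_n$ because $M\ne0$. If $k>0$, then $\partial f$ is killed by $\Psi_n^{M_{k-1}}$, again by \eqref{eq:Psi}. So $\partial f\in I_n$ by induction. The element $f-\frac{(-1)^d}{2k}K\partial f$ has degree at most $k-1$ and is killed by $\Psi_n^{M_{k-1}}$, so it too lies in $I_n$. Hence $f\in I_n$.

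By Theorem~\ref{thm:basis}(b), it remains to decide when $T_d$ has an element of degree at most $k$ and rank greater than $n$. Comparing Frobenius coordinates shows that $\nu^-\subseteq\mu^+$ if and only if $\ell(\nu)\le\ell(\mu)$ and $\nu_i<\mu_i$ for all $i\le\ell(\mu)$. So such an element forces
\[
d=|\mu|-|\nu|\ge\ell(\mu)>n\qquad\text{and}\qquad d+k\ge|\mu|\ge\binom{n+2}2 .
\]
Conversely, assume $d>n$ and $d+k\ge\binom{n+2}2$. Put $N=\max\bigl(d,\binom{n+2}2\bigr)$, so that $N-d\le\min\bigl(k,\binom{n+1}2\bigr)$. Take for $\mu$ any strict partition of $N$ of length $n+1$, and for $\nu$ any strict partition of $N-d$ contained in $(n,n-1,\dots,1)$. Then $\nu^-\subseteq\mu^+$, as required.\qed

\section{The quotient superalgebras and their centres}\label{sec:centre}

In this section we prove Theorem~\ref{thm:centre} by passing to the associated graded algebra and restricting to $\fp(1)^{\oplus n}$. Theorem~\ref{thm:ideals}(b) is then a quick consequence. We fix $n\ge1$ and write $\fg=\fp(n)$. The supersymmetric algebra $S(\fg)$ carries the adjoint action.

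\subsection{Restriction to $\fp(1)^{\oplus n}$}
Write $V=\bigoplus_iV_i$ with $V_i=\langle v_i,v_{i'}\rangle$. Let $\fl$ and $\fm$ be the block diagonal and the block off-diagonal parts of $\fg$. Then $\fl\cong\fp(1)^{\oplus n}$ has basis $\eta_i=A^-_{ii}$, $\xi_i=E_{ii'}$, with $[\eta_i,\xi_i]=2\xi_i$. Let $\rho:S(\fg)\to S(\fl)$ be the algebra map which is the identity on $\fl$ and kills $\fm$. It is $\fl$-equivariant since $[\fl,\fm]\subseteq\fm$.

\begin{lemma}\label{lem:restrict}
For any $\fg$-module $T$, the map $\rho\otimes1$ is injective on $(S(\fg)\otimes T)^\fg$.
\end{lemma}

\begin{proof}
Grade $S(\fg)=S(\fl)\otimes S(\fm)$ by the degree in $\fm$. Let $\zeta\neq0$ be invariant and let $\zeta_r$ be its lowest nonzero component. We must show that $r=0$.

Let $\{u_p\}$ be the basis of $\fm$ consisting of the $A^-_{ij}$ with $i\ne j$ and the $B^+_{ij}$, $C^-_{ij}$ with $i<j$. The component of degree $r-1$ of the equation $u_p\cdot\zeta=0$ is
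\[
\sum_q\rho([u_p,u_q])\,\frac{\partial\zeta_r}{\partial u_q}=0 .
\]
We have $[A^-_{ij},A^-_{ji}]=\eta_i-\eta_j$ and $[B^+_{ij},C^-_{ij}]=\eta_j-\eta_i$. For all other unordered pairs the bracket has nonzero weight, so its image under $\rho$ lies in the nilpotent ideal $(\xi_1,\dots,\xi_n)$. Modulo this ideal, $\bigl(\rho([u_p,u_q])\bigr)$ is thus a monomial matrix with entries $\pm(\eta_i-\eta_j)$. It becomes invertible once we invert the $\eta_i-\eta_j$, which are central and act injectively on $S(\fg)\otimes T$. Hence all $\partial\zeta_r/\partial u_q$ vanish, and $r=0$.
\end{proof}

\subsection{The case of $\fp(1)$}
Let $\eta,\xi$ be the above basis of $\fp(1)$. The matrix units $P=E_{11}$, $Q=E_{1'1'}$, $E=E_{11'}$ and $F=E_{1'1}$ have $\eta$-weights $0,0,2,-2$. Put
\[
\mathcal A_m=S(\fp(1))\otimes\End(\C^{1|1})^{\otimes m},\qquad X_p=\eta-2\xi F_p\in\mathcal A_m\quad(1\le p\le m).
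\]
The $X_p$ are invariant. We write $s_p$ and $e_p$ also for the operators by which these diagrams act.

\begin{lemma}\label{lem:one}
Let $Z_m$ be the space of $\fp(1)$-invariant elements of $\mathcal A_m$ which commute with all $s_p$, $e_p$ and $X_p$. Then $Z_1=\C[X_1]$, and $Z_m=\C$ for $m\ne1$.
\end{lemma}

\begin{proof}
Let $\zeta\in Z_m$. It has weight zero. For a polynomial $\varphi$, the adjoint action of $\xi$ sends $\varphi(\eta)$ to $-2\varphi'(\eta)\xi$. This settles $m=0$.

For $m=1$ we have $\zeta=\varphi(\eta)P+\varphi_1(\eta)Q+\varphi_2(\eta)\xi F$. Commuting with $X_1$ forces $\varphi_1=\varphi$. Then $\zeta-\varphi(X_1)$ is an invariant of the form $\varphi_3(\eta)\xi F$. The action of $\xi$ sends it to $\pm\varphi_3(\eta)\xi$, so $\varphi_3=0$.

Let $m\ge2$. On $(\C^{1|1})^{\otimes2}$ both eigenspaces of $s$ have dimension two, so the commutant of $s$ has dimension $8$. The operator $e$ has rank one, kills one eigenspace, and maps the other into it. Commuting with $e$ therefore imposes three independent conditions, and the commutant of $s$ and $e$ has dimension $5$. It contains $1$, $P\otimes P$ and $Q\otimes Q$, and it is stable under the action of $\xi$. So it has the basis
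\[
1,\quad P\otimes P,\quad Q\otimes Q,\quad P\otimes E+E\otimes P,\quad Q\otimes E+E\otimes Q .
\]
None of these involves $F$. Applying this to each pair of adjacent factors gives $\zeta\in S(\fp(1))\otimes\langle P,Q,E\rangle^{\otimes m}$. As $\zeta$ has weight zero, it lies in $\C[\eta]\otimes\langle P,Q\rangle^{\otimes m}$. It commutes with each $X_p$, hence with each $F_p$, so $\zeta=\varphi(\eta)$. By the case $m=0$, $\varphi$ is constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:centre}}
The formulas in (F3) define a homomorphism
\[
\sVW_a\longrightarrow\bigl(\mathcal U(\fg)\otimes\End(V)^{\otimes a}\bigr)^\fg .
\]
Its kernel is $I_n(a,a)$, as one sees by taking $M=\mathcal U(\fg)$. Consider a nonzero central element of its image, and let $\zeta\in S(\fg)\otimes\End(V)^{\otimes a}$ be its leading term for the PBW filtration. Then $\zeta$ is $\fg$-invariant and commutes with all $s_p$, $e_p$ and $\Omega_{0p}$. It suffices to show that $\zeta$ is a scalar. By Lemma~\ref{lem:restrict}, it suffices to show this for $\bar\zeta=(\rho\otimes1)(\zeta)$.

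For $\bi\in\{1,\dots,n\}^a$ put $V_\bi=V_{i_1}\otimes\dots\otimes V_{i_a}$. The image of $\Omega_{0p}$ under $\rho\otimes1$ is block diagonal for the decomposition $V^{\otimes a}=\bigoplus_\bi V_\bi$. On $V_\bi$ it equals $\eta_{i_p}+N_p$, where $N_p=-2\sum_i\xi_i(E_{i'i})_p$.

\emph{Step 1: $\bar\zeta$ is block diagonal.} Its component $\zeta'$ in $S(\fl)\otimes\Hom_\C(V_\bi,V_\bj)$ satisfies $(\eta_{j_p}-\eta_{i_p})\zeta'=-[N_p,\zeta']$. Any product of $n+1$ of the $\xi_i$ vanishes, so iterating gives $(\eta_{j_p}-\eta_{i_p})^{n+1}\zeta'=0$. Hence $\zeta'=0$ unless $\bi=\bj$.

\emph{Step 2: the diagonal blocks.} Let $m_i$ be the number of entries of $\bi$ equal to $i$. As $\bar\zeta$ commutes with $S_a$, we may reorder $\bi$ to be weakly increasing. Then
\[
S(\fl)\otimes\End(V_\bi)=\mathcal A_{m_1}\otimes\dots\otimes\mathcal A_{m_n}.
\]
The block $\bar\zeta_\bi$ is $\fl$-invariant. By Step~1 it commutes with the $(\bi,\bi)$-blocks of $s_p$, $e_p$ and $(\rho\otimes1)(\Omega_{0p})$. These blocks include the operators of Lemma~\ref{lem:one} for each factor. So $\bar\zeta_\bi\in Z_{m_1}\otimes\dots\otimes Z_{m_n}$.

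By Lemma~\ref{lem:one} there is a polynomial $\varphi_\bi(\lambda_1,\dots,\lambda_n)$, \emph{involving only the variables $\lambda_i$ with $m_i=1$}, such that $\bar\zeta_\bi$ is obtained from it by substituting $\eta_{i_p}+N_p$ for $\lambda_{i_p}$.

\emph{Step 3: comparing blocks.} For $\lambda\in\C^n$, evaluate $S(\fg)$ at the linear form which sends $\eta_i$ to $\lambda_i$ and kills $\fm$ and all $\xi_i$. The resulting operator $\zeta(\lambda)$ acts on $V_\bi$ by the scalar $\varphi_\bi(\lambda)$. If $i\neq j$ and $\lambda_i=\lambda_j$, this linear form vanishes on $[A^-_{ji},\fg]$. By invariance, $\zeta(\lambda)$ then commutes with the action of $A^-_{ji}$ on $V^{\otimes a}$.

Let $\bj$ be obtained from $\bi$ by changing one entry $i$ to $j$. The action of $A^-_{ji}$ has a nonzero component $V_\bi\to V_\bj$. Therefore
\begin{equation}\label{eq:wall}
\varphi_\bi(\lambda)=\varphi_\bj(\lambda)\qquad\text{whenever }\lambda_i=\lambda_j .
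\end{equation}

Since $a>n$, some $j$ occurs at least twice in $\bi$. For this $j$, neither polynomial in \eqref{eq:wall} involves $\lambda_j$, so $\varphi_\bi=\varphi_\bj$ identically. Changing the entries to $j$ one at a time gives $\varphi_\bi=\varphi_{(j,\dots,j)}$, which is a constant. Finally, \eqref{eq:wall} at $\lambda=0$ shows that all these constants agree. So $\bar\zeta$ is a scalar.\qed

\subsection{Proof of Theorem~\ref{thm:ideals}(b)}
We first show that $D_{n+1}\in I_n$. For $n=0$ this holds because $V=0$. For $n\ge1$, (F2) and Theorem~\ref{thm:centre} show that $D_{n+1}$ is congruent to a scalar modulo $I_n$. This scalar is zero, because $D_{n+1}e_1=0$ and $e_1\notin I_n$.

By (F1) we have $D_{n+1}\ne0$. So by Theorem~\ref{thm:ideals}(a), it generates $I_m$ for some finite $m\ge n$. Corollary~\ref{cor:sharp} gives $I_{n+1}(n+1,n+1)=0$, so $D_{n+1}\notin I_{n+1}$. Hence $m=n$.\qed

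\begin{remark}\label{rem:limits}
No normal dotted diagram lies in $I_1$. Indeed, if it has $k$ dots, its PBW leading term for $\fp(1)$ specializes at $\xi=0$ to $\eta^k$ times the nonzero operator of the underlying undotted diagram. So when $I_1(a,a')\ne0$, a basis with property (b) of Theorem~\ref{thm:basis} cannot consist of normal dotted diagrams. For each fixed $n$, some subset of these diagrams does descend to a basis of the quotient, compatibly with the filtration. Theorem~\ref{thm:basis} gives its size in every degree, but we do not have a combinatorial rule for choosing it.
\end{remark}

\begin{thebibliography}{NSS}

\bibitem[VW]{VW} M. Balagovi\'c, Z. Daugherty, I. Entova-Aizenbud, I. Halacheva, J. Hennig, M.~S. Im, G. Letzter, E. Norton, V. Serganova, C. Stroppel, \emph{The affine VW supercategory}, Selecta Math. (N.S.) 26 (2020); arXiv:1801.04178.

\bibitem[BS]{BS} S. Barbier, L. Schelstraete, \emph{Monoidal Gr\"obner systems and categories of affine Brauer type}, arXiv:2609.25159.

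\bibitem[BR]{BR} A. Berele, A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64 (1987), 118--175.

\bibitem[CP]{CP} C.-W. Chen, Y.-N. Peng, \emph{Affine periplectic Brauer algebras}, J. Algebra 501 (2018); arXiv:1610.07781.

\bibitem[Co]{Co} K. Coulembier, \emph{Tensor ideals, Deligne categories and invariant theory}, Selecta Math. (N.S.) 24 (2018); arXiv:1712.06248.

\bibitem[CE]{CE} K. Coulembier, M. Ehrig, \emph{The periplectic Brauer algebra III: The Deligne category}, arXiv:1704.07547.

\bibitem[LZ]{LZ} G.~I. Lehrer, R.~B. Zhang, \emph{The second fundamental theorem of invariant theory for the orthosymplectic supergroup}, arXiv:1407.1058.

\bibitem[Mac]{Mac} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem[Mat]{Mat} A. Mathas, \emph{Iwahori--Hecke algebras and Schur algebras of the symmetric group}, University Lecture Series 15, American Mathematical Society, 1999.

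\bibitem[NSS]{NSS} R. Nagpal, S.~V Sam, A. Snowden, \emph{Noetherianity of some degree two twisted skew-commutative algebras}, arXiv:1610.01078.

\bibitem[Ne]{Ne} J. Nehme, \emph{Khovanov algebras for the periplectic Lie superalgebras}, arXiv:2312.08390.

\bibitem[Pr]{Pr} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976), 306--381.

\bibitem[Ra]{Ra} Yu.~P. Razmyslov, \emph{Trace identities of full matrix algebras over a field of characteristic zero}, Math. USSR-Izv. 8 (1974), 727--760.

\bibitem[Zh]{Zh} Y. Zhang, \emph{On the second fundamental theorem of invariant theory for the orthosymplectic supergroup}, arXiv:1603.08361.

\end{thebibliography}

\end{document}
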